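\documentclass[12pt]{amsproc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RRe}{\mathrm{Re}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title{Common zeros of two iterated exponential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zilber's exponential-algebraic closedness conjecture predicts when a system of exponential equations has a complex solution. We prove that solutions exist for a class of systems of two equations with exponentials nested to any depth. As a consequence we obtain cases of the quasiminimality conjecture for sets defined by two equations.
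\end{abstract}
\maketitle

\section*{Introduction.}

An \emph{exponential term} is an entire function built from the coordinates and complex constants by addition, multiplication and exponentiation. If we introduce a new variable for each exponent and each exponential, a system of equations between terms becomes the problem of finding a point $(z,e^z)$ on an algebraic variety $V\subset\C^n\times(\C^*)^n$. Zilber \cite{Z} conjectured that such a point exists unless there is an obstruction of a simple algebraic kind. Bays and Kirby \cite{BK} showed that this would imply his \emph{quasiminimality conjecture}: every subset of $\C$ definable in $(\C,+,\cdot,\exp)$ is countable or has countable complement.

The case of one equation is understood. By a theorem of Henson and Rubel \cite{HR}, a term without zeros is the exponential of a term. Boxall \cite{Bo} deduced quasiminimality for projections of the zero set of one term. For several equations, solutions are known to exist when the projection of $V$ to $\C^n$ is dominant \cite{BM}, \cite{AKM}, when this projection is a curve \cite{MM}, and when $V$ is the product of a linear space and a subvariety of the torus \cite{Ga}.

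A new difficulty appears with two equations in two unknowns. Frank \cite{Fr} gives explicit entire functions $f,g$ on $\C^2$, coming from a Fatou--Bieberbach map, such that $g(\{f=0\})$ is a bounded open set. Whether terms can behave in this way is the subject of his conjecture on images of curves \cite[Conjecture 5.4]{Fr}.

We now describe the systems that we treat. Let $R=\C[x,y,e^{\pm a_1},\dots,e^{\pm a_s}]$ be a ring of terms in which each $a_j$ involves only the preceding exponentials. Let $z_1,\dots,z_r\in R$, and let $f,g$ be Laurent polynomials in $e^{z_1},\dots,e^{z_r}$ with coefficients in $R$. We make three algebraic assumptions. The elements of $R$ are algebraic functions of the exponents $a_j,z_j$. The sum of the Newton polytopes of $f$ and $g$ has dimension $r$. Their initial forms in each direction are coprime. We prove that if each of the sets $\{f=0\}$ and $\{g=0\}$ contains a \emph{free} curve, then the two sets meet (Theorem \ref{th.main}). The main requirement on a free curve is that no nontrivial integer combination of the exponents is constant on it. The theorem also holds when $\C^2$ is replaced by a surface that is itself given by exponential equations.

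For example, it follows that the system
\begin{equation}\label{eq.example}
\begin{aligned}
\bigl(\exp(e^x)-1\bigr)\exp(e^y)+\exp(e^{xy})&=b,\\
\bigl(\exp(e^{2x}/2\pi i)-1\bigr)\exp(ie^y)+\exp(e^{-xy})&=c
\end{aligned}
\end{equation}
has infinitely many solutions whenever $b$ and $c$ avoid a certain countable subset of $\C$. Here $n=9$, and the projection of $V$ to $\C^9$ is a nonlinear variety of dimension $5$, so the results quoted above do not apply.

The first section contains the definitions and the main theorem. In the second section we suppose that $f$ and $g$ have no common zeros and bound them from below. The bound degenerates near certain level curves of the exponents. This is unavoidable: in (\ref{eq.example}) the first summands of the two equations vanish together on every line $e^x=2\pi i m$, $m\in\Z\setminus\{0\}$. In the third section we construct a plurisubharmonic function of arbitrarily small growth whose poles compensate for this degeneration. In the last section we solve a $\db$-equation and reach a contradiction.

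Several ingredients have classical models. The lower bound is related to the multiplicity estimates of Gabrielov and of Binyamini and Novikov, see \cite{BN}. The third section uses an auxiliary polynomial, as in transcendence theory; the principle that subvarieties of codimension two are negligible for entire curves in a torus appears in \cite{NWY}. The last section combines H\"ormander's method for division problems \cite{H} with an analytic version of Ramanujam's theorem that a nef and big divisor on a surface is connected.

We do not prove the conjectures of Zilber or of Frank in full. What is missing is described in Remark \ref{rm.limits}.

\section{Exponential surfaces and the main theorem.}
\subsection{Exponential surfaces}

We use the following theorem several times.

\begin{theorem}[\cite{Ax}]\label{th.ax}
Let $\xi_1,\dots,\xi_n$ be germs of holomorphic functions on a complex manifold, linearly independent over $\Q$ modulo constants. Then the transcendence degree of $\C(\xi_1,\dots,\xi_n,e^{\xi_1},\dots,e^{\xi_n})$ over $\C$ is at least $n$ plus the generic rank of $d\xi_1,\dots,d\xi_n$.
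\end{theorem}

\begin{definition}
Let $B$ be a smooth irreducible affine variety of dimension $s+2$, with coordinate ring $R$ and function field $K$. Let $x,y,a_1,\dots,a_s\in R$ and $u_1,\dots,u_s\in R^*$ be such that the forms
$$dx,\quad dy,\quad \frac{du_1}{u_1}-da_1,\ \dots,\ \frac{du_s}{u_s}-da_s$$
are linearly independent at every point. An \emph{exponential surface} is a connected component $Y$ of the set $\{u_1=e^{a_1},\dots,u_s=e^{a_s}\}$ which is Zariski dense in $B$.
\end{definition}

Thus $Y$ is a closed two-dimensional submanifold of $B$, and $R$ is a ring of holomorphic functions on $Y$. The vector fields $\partial_x,\partial_y$ dual to the first two forms of this coframe are commuting derivations of $R$, tangent to $Y$.

\begin{ex}\label{ex.tower}
Let $B=\C^2\times(\C^*)^s$ and $a_j\in\C[x,y,u_1^{\pm1},\dots,u_{j-1}^{\pm1}]$. The equations $u_j=e^{a_j}$ define a graph $Y\simeq\C^2$. Suppose that the $a_j$ are linearly independent over $\Q$ modulo constants on $Y$. Theorem \ref{th.ax}, applied to $a_1,\dots,a_s,\lambda x,\lambda y$ with generic $\lambda\in\C$, shows that $Y$ is Zariski dense. We call such a surface a \emph{tower}. In this case $R$ is a ring of exponential terms.
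\end{ex}

Fix generators $t_1,\dots,t_n$ of $R$ and put $N=2+\sum|t_i|$. The letter $k$ will denote large constants, which may change from line to line but never depend on the point of $Y$. Each element of $R$ is bounded by some $N^k$. The $t_i$ satisfy polynomial differential equations in $x,y$. Hence $x,y$ are coordinates on a ball of radius $N(p)^{-k}$ about any point $p\in Y$, and $N$ changes at most by a factor of $2$ on this ball. We give $Y$ the complete K\"ahler metric induced by the embedding $t=(t_1,\dots,t_n)$. It is comparable with $|dx|^2+|dy|^2$ up to a factor $N^k$.

\subsection{Statement of the theorem}

Fix $z_1,\dots,z_r\in R$ such that $a_1,\dots,a_s,z_1,\dots,z_r$ are linearly independent over $\Q$ modulo constants. Let $\Lambda\subset R$ be the additive group that they generate. Our first assumption is
\begin{itemize}
\item[(A)] $K$ is algebraic over $\C(a_1,\dots,a_s,z_1,\dots,z_r)$.
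\end{itemize}
It implies that the differentials of the exponents have rank $2$ on $Y$. By Theorem \ref{th.ax} the functions $w_j=e^{z_j}$ are then algebraically independent over $K$. So we identify Laurent polynomials
$$f=\sum_{\alpha\in\supp f}f_\alpha w^\alpha\in R[w_1^{\pm1},\dots,w_r^{\pm1}]$$
with functions on $Y$. The \emph{Newton polytope} $\Delta_f$ is the convex hull of $\supp f\subset\Z^r$. For $v\in\R^r$, the \emph{initial form} $f^v$ is the sum of the terms of $f$ for which $\langle\alpha,v\rangle$ is maximal. For a pair of nonzero Laurent polynomials $f,g$ we consider the conditions
\begin{itemize}
\item[(B)] $\dim(\Delta_f+\Delta_g)=r$;
\item[(C)] $f^v$ and $g^v$ are coprime in $K[w^{\pm1}]$ for every $v\in\R^r$.
\end{itemize}
Condition (B) says that no superfluous exponents have been included. Condition (C) is automatic if $f$ and $g$ involve disjoint sets of the variables $w_j$.

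\begin{definition}
An irreducible analytic curve in $Y$ is \emph{free} if no nonzero element of $\Lambda$ is constant on it and no nonzero element of $R$ vanishes identically on it.
\end{definition}

\begin{theorem}\label{th.main}
Assume {\rm (A), (B), (C)}. Suppose that each of the sets $\{f=0\}$ and $\{g=0\}$ contains a free curve. Then for every nonzero $h_0\in R$ there is a point of $Y$ at which $f=g=0$ and $h_0\neq0$. In particular, $f$ and $g$ have infinitely many common zeros.
\end{theorem}

\begin{ex}
The assumption about free curves cannot be omitted. Take $Y=\C^2$, $s=0$ and $z=(x,x^2/2\pi i,y)$. The functions
$$f=e^x-1,\qquad g=(e^{x^2/2\pi i}-1)e^y+1$$
satisfy (A), (B), (C), but $g=1$ on $\{f=0\}$.
\end{ex}

\subsection{Rapidly decreasing functions}

Put $H=\sum_j|\RRe z_j|$. The next lemma says that powers of $N$ are negligible compared with $e^{\varepsilon H}$, even though $H$ may vanish on an unbounded set.

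\begin{lemma}\label{lm.decay}
There is a nonzero $h_1\in R$ with the following property. For any $\varepsilon>0$, any integer $m>0$ and any finite subset of $Y\setminus\{h_1=0\}$, there is a holomorphic function $S\not\equiv0$ on $Y$, with no zeros on this subset, such that $|S|\leq N^{-m}e^{\varepsilon H}$.
\end{lemma}
\begin{proof}
By (A) there is a nonzero $h_1\in\C[a,z]$ such that all $h_1t_i$ are integral over $\C[a,z]$. Hence
$$|h_1|N\leq\prod_j(2+|a_j|)^k\prod_j(2+|z_j|)^k.$$
Let $\rho\geq0$ be a smooth function of integral $1$ supported in $[-\epsilon,\epsilon]$, and let $\chi(\xi)=\int e^{\tau\xi}\rho(\tau)\,d\tau$. Integration by parts gives $|\chi(\xi)|\leq C_le^{\epsilon|\RRe\xi|}(2+|\xi|)^{-l}$ for every $l$. Moreover, $\chi\to1$ locally uniformly as $\epsilon\to0$. Since $e^{|\RRe a_j|}=\max(|u_j|,|u_j|^{-1})\leq N^k$, for small $\epsilon$ a constant multiple of $h_1^{m+1}\prod\chi(a_j)\prod\chi(z_j)$ has the required properties.
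\end{proof}

\section{A lower bound for two equations without common zeros.}
\subsection{Level systems}

For a nonzero $\zeta\in\Lambda$ consider the nonzero derivation
$$D=(\partial_y\zeta)\partial_x-(\partial_x\zeta)\partial_y$$
of $K[w^{\pm1}]$. It is tangent to the level curves of $\zeta$. Let $L$ be its field of constants in $K$.

\begin{definition}
A \emph{level system} consists of a nonzero $\zeta\in\Lambda$, of elements $\omega_i=c_iw^{\alpha_i}$, $i=1,\dots,b$, and of an ideal $\mathfrak b\subset L[\omega_1,\dots,\omega_b]$. We require that $c_i\in K^*$, that the $\alpha_i$ are linearly independent, that $D\omega_i=0$, and that $\mathfrak b$ is proper and has height at least $2$.
\end{definition}

For $Q\in L[\omega]$ let $[Q]$ be the maximum of $|\omega^\gamma|$ over the monomials $\omega^\gamma$ occurring in $Q$. The homogenization of $\mathfrak b$ has a finite universal Gr\"obner basis of homogeneous polynomials, that is, a set which is a Gr\"obner basis for all term orders \cite[Chapter 1]{St}. We fix one and denote by $P_1,\dots,P_l$ the dehomogenized polynomials. The \emph{gauge} of the level system is the function
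$$\delta=\max_i\frac{|P_i|}{[P_i]}.$$
It is defined on $Y\setminus\{h=0\}$ as soon as $c_i^{\pm1}$ and the coefficients of the $P_i$ belong to $R[1/h]$.

For every $Q\in\mathfrak b$ there are finitely many $\lambda_j\in L$ such that
\begin{equation}\label{eq.groebner}
|Q|\leq\Bigl(\sum_j|\lambda_j|\Bigr)\,\delta\,[Q].
\end{equation}
Indeed, at a given point choose a term order which, on homogeneous monomials of each degree, refines their order by absolute value. Division writes $Q$ as an $L$-linear combination of products $\omega^\gamma P_i$ with $|\omega^\gamma|[P_i]\leq[Q]$. The monomials of a given degree have finitely many orderings, so finitely many such expressions suffice.

\subsection{The lower bound}

Define
$$\|F\|^2=\frac{|f|^2}{\sum_{\alpha\in\supp f}|w^\alpha|^2}+\frac{|g|^2}{\sum_{\alpha\in\supp g}|w^\alpha|^2}.$$

\begin{proposition}\label{pr.lower}
Assume {\rm (A), (C)}, and suppose that all common zeros of $f$ and $g$ lie in $\{h_0=0\}$, where $h_0\in R$ is nonzero. Then there are a nonzero $h\in R$, finitely many level systems with gauges $\delta_1,\dots,\delta_e$, and a constant $k$, such that on $Y\setminus\{h=0\}$
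$$\|F\|\geq E^{-k},\qquad\mbox{where } E=N+|h|^{-1}+\delta_1^{-1}+\dots+\delta_e^{-1}.$$
\end{proposition}
\begin{proof}
There are finitely many pairs $(f^v,g^v)$. For each of them let $M_v\subset\Z^r$ be the group generated by the differences of exponents of $f^v$ and the differences of exponents of $g^v$. After division by one of their monomials, $f^v$ and $g^v$ belong to the group ring $R[M_v]$. The derivations $\partial_x,\partial_y$ act on this ring. So at a point $q$ of $T_v=\mathrm{Spec}\,R[M_v]$ with values in a field $\kappa\supset\C$, every element of $R[M_v]$ has a Taylor series in $\kappa[[X_1,X_2]]$. Let $I_q$ be the ideal generated by the series of $f^v$ and $g^v$, and let $\mathfrak m=(X_1,X_2)$.

Let $Z_v$ be the set of points $q$ at which $I_q$ contains no power of $\mathfrak m$. By Nakayama's lemma, this means that $I_q+\mathfrak m^j$ has codimension at least $j$ for every $j$. These are determinantal conditions. Hence $Z_v$ is an algebraic subset of $T_v$, given by the same equations over every $\kappa$.

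\begin{lemma}\label{lm.locus}
There are a nonzero $h\in R$ and finitely many level systems with $\alpha_i\in M_v$ such that, at each point of $Z_v\setminus\{h=0\}$, all polynomials $P_i$ of one of these systems vanish.
\end{lemma}
\begin{proof}
By the Nullstellensatz it suffices to treat complex points. Put $n_v=s+\mathrm{rk}\,M_v$, so that $\dim T_v=n_v+2$. By (C) we can choose $h$ so that $\{f^v=g^v=0,\ h\neq0\}$ has dimension at most $n_v$, and is empty if $M_v=0$.

Let $q\in Z_v\setminus\{h=0\}$. The integral surface of $\partial_x,\partial_y$ through $q$ contains an irreducible germ of a curve $\gamma$ on which $f^v=g^v=0$. On this surface $u_j$ and $w^\alpha$ are constant multiples of $e^{a_j}$ and $e^{\langle\alpha,z\rangle}$. The field generated by the coordinates on $\gamma$ has transcendence degree at most $n_v$. By Theorem \ref{th.ax}, some nonzero $\zeta\in\Lambda$ is constant on $\gamma$. The corresponding field $D$ is tangent to $\gamma$. Therefore $q$ belongs to
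$$Z_{v,\zeta}=\{D^jf^v=D^jg^v=0\mbox{ for all }j\geq0\}.$$
A complex variety covered by countably many closed subvarieties is covered by finitely many of them. So finitely many $Z_{v,\zeta}$ cover $Z_v\setminus\{h=0\}$.

Fix one of them, and let $\mathfrak a\subset K[M_v]$ be the ideal generated by all $D^jf^v$ and $D^jg^v$. If $\mathfrak a=(1)$, we remove $Z_{v,\zeta}$ by replacing $h$ with a multiple. Suppose that $\mathfrak a$ is proper. The $\alpha\in M_v$ such that $D(cw^\alpha)=0$ for some $c\in K^*$ form a group. Choose a basis $\alpha_1,\dots,\alpha_b$ of it, and corresponding constants $\omega_i=c_iw^{\alpha_i}$. Since $D$ preserves each $Kw^\alpha$, its kernel in $K[M_v]$ is $L[\omega^{\pm1}]$.

We claim that $\mathfrak a$ is generated by its intersection with this kernel. Let $Q\neq0$ be an element of $\mathfrak a$ with minimal support. Multiply it by a unit so that one of its terms equals $1$. Then $DQ\in\mathfrak a$ has smaller support, and so $DQ=0$. By induction on the number of terms, each element of $\mathfrak a$ is a sum of elements of minimal support. This proves the claim.

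Since $f^v,g^v\in\mathfrak a$ are coprime, it follows that $\mathfrak a\cap L[\omega^{\pm1}]$ is not contained in a proper principal ideal. Thus it has height at least $2$, and so does $\mathfrak b=\mathfrak a\cap L[\omega]$. This is the required level system. Its polynomials $P_i$ belong to $\mathfrak a$, so they vanish on $Z_{v,\zeta}\setminus\{h=0\}$ once $h$ is divisible by all the denominators involved.
\end{proof}

We take all the level systems given by the lemma, for all pairs $(f^v,g^v)$. We choose a common $h$, divisible by $h_0$, such that all gauges are defined where $h\neq0$.

Suppose that the inequality fails for every $k$. Then there are points $p_j$ with $E(p_j)<\infty$ and $\|F(p_j)\|<E(p_j)^{-j}$. Fix a nonprincipal ultrafilter, and regard the sequence $(p_j)$ as one point $p$ over the ultrapower of $\C$. The elements bounded by $E(p)^l$ for some integer $l$ form a valuation ring $\mathcal O$. We call the elements of its maximal ideal \emph{negligible}, and we denote its residue field by $\kappa\supset\C$. Elements of $R[1/h]$ take values in $\mathcal O$ at $p$.

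Consider the monomials of $f$ which are largest at $p$ up to units of $\mathcal O$, and likewise for $g$. A finite system of homogeneous integer linear equations and strict inequalities which is solvable in an ordered abelian group is solvable in $\R$. So these monomials are exactly those of $f^v$ and $g^v$, for some $v\in\R^r$. Divide $f$ and $g$ by the monomials used above to normalize $f^v$ and $g^v$, and call the resulting map $G=(G_1,G_2)$. Then $G(p)$ is negligible.

For $\alpha\in M_v$ the value $w^\alpha(p)$ is a unit. Thus $p$ reduces to a point $q\in T_v(\kappa)$ with $h(q)\neq0$. The Taylor series of $G_1,G_2$ at $p$ have coefficients in $\mathcal O$ and reduce to those of $f^v,g^v$ at $q$. If $q\in Z_v$, then by Lemma \ref{lm.locus} there is a level system for which all $P_i(p)$ are negligible and all $\omega_i(p)$ are units. Its gauge is then negligible, which contradicts the definition of $E$.

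Hence $\mathfrak m^d\subset I_q$ for some $d$. For each monomial $X^\beta$ of degree $d$ we can therefore find polynomials $A_1,A_2$ over $\mathcal O$ such that the Taylor coefficients of degree at most $d$ of
$$X^\beta-A_1(X)G_1(p+X)-A_2(X)G_2(p+X)$$
are negligible. Here $p+X$ refers to the local coordinates $x,y$. Write $E$ for $E(p)$. The map $G$ is bounded by a power of $E$ on a ball whose radius is a negative power of $E$. Cauchy's estimates give an integer $l$ and a negligible $\eta$ such that
$$|X|^d\leq E^l\bigl(|G(p+X)|+|X|^{d+1}\bigr)+\eta\qquad\mbox{for }|X|\leq E^{-l}.$$
Take $\rho=E^{-l'}$ with $l'$ large. Then $h$ has no zeros in the ball $|X|\leq\rho$, and the minimum $m$ of $|G|$ on its boundary is not negligible. In particular $|G(p)|<m$.

These last statements hold for some actual point $p_j$. The part of the ball where $|G|<m$ is nonempty, and $G$ maps it properly to the ball of radius $m$ in $\C^2$. A proper holomorphic map between open subsets of $\C^2$ is finite, hence open as well as closed. So $G$ has a zero at which $h\neq0$, contrary to the assumption.
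\end{proof}

\section{Plurisubharmonic functions of small growth.}

Our aim in this section is the following statement.

\begin{proposition}\label{pr.weight}
Let $\delta$ be the gauge of a level system, defined on $Y\setminus\{h=0\}$, and let $\varepsilon>0$. There are a plurisubharmonic function $\varphi$ on $Y$ and a constant $k$ such that almost everywhere
$$\varphi\leq\log\min(1,\delta)+\varepsilon H+k\log N.$$
Moreover, $\varphi$ is locally bounded near all but countably many points of each free curve.
\end{proposition}

We first need an elementary lemma on zeros.

\begin{lemma}\label{lm.rouche}
For each $m$ there is $c_m\in(0,1)$ with the following property. Let $G=\sum g_jX^j$ be holomorphic and bounded by $1$ in the unit disc. Suppose that $\max_{j<m}|g_j|\geq\sigma$ and $0<\rho\leq\sigma/8$. Then there are $t\in[c_m\rho,\rho]$ and $j<m$ such that $G$ has exactly $j$ zeros in the disc $|X|<t$, and $|g_j|\geq\sigma(c_m\rho)^m$.
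\end{lemma}
\begin{proof}
Let $t$ run over the values $\rho(4m)^{-2i}$, $i=0,\dots,m^2$. The ratio of two given nonzero terms $|g_j|t^j$ lies strictly between $1/(4m)$ and $4m$ for at most one $i$. So for some $i$ the largest term of degree less than $m$ is at least $4m$ times each of the others. This term is at least $\sigma t^{m-1}$, while the terms of degree at least $m$ contribute at most $2t^m\leq\sigma t^{m-1}/4$. Rouch\'e's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.weight}]
Let us first construct an auxiliary polynomial. If $Q\in L[\omega]$, then $dQ\wedge d\zeta=0$ on $Y$, so $dQ=Q'd\zeta$. Applying $d$ gives $DQ'=0$. It follows that $L'\subset L$ and $\omega_i'/\omega_i\in L$. Thus the derivation $Q\mapsto Q'$ acts on $L[\omega]$ and creates no new monomials.

The polynomials of degree at most $d$ form an $L$-vector space of dimension at least $d^b/b!$. Its image in $L[\omega]/\mathfrak b$ has dimension $O(d^{b-2})$. On the subspace where $Q,\dots,Q^{(j-1)}\in\mathfrak b$, the map $Q\mapsto Q^{(j)}\bmod\mathfrak b$ is $L$-linear, by the Leibniz rule. Therefore there is $c>0$ such that for every large $d$ some polynomial $\Phi\neq0$ satisfies
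\begin{equation}\label{eq.siegel}
\deg\Phi\leq d,\qquad\Phi,\Phi',\dots,\Phi^{(\mu-1)}\in\mathfrak b,\qquad\mu\geq cd^2.
\end{equation}
Put $P=P_1$ and let $m$ be its number of terms. Note that $m$ does not depend on $d$. The constants $k$ below may depend on $d$.

For $Q=P$ or $Q=\Phi$, the terms of $Q$ are locally functions of $\zeta$, linearly independent over $\C$. So their Wronskian is nonzero. Hence each monomial of $Q$ is an $L$-linear combination of $Q,Q',\dots,Q^{(m_Q-1)}$, where $m_Q$ is the number of terms of $Q$.

Next we pass to a Riemann surface. The field $L\subset K$ is finitely generated. Choose a subalgebra $\C[\tau_1,\dots,\tau_q]\subset L$, stable under the derivation, with $\tau_1=\zeta$. We take it so large that it contains the elements $\omega_i'/\omega_i$, the coefficients of $P_i$ and $\Phi$, the coefficients of the linear combinations just mentioned, and the elements $\lambda_j$ of (\ref{eq.groebner}) for $\Phi,\dots,\Phi^{(\mu-1)}$. Choose a multiple $h'$ of $h$ with all $\tau_i\in R[1/h']$.

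The functions $(\tau,\omega)$ satisfy a polynomial system of ordinary differential equations with time $\zeta$. They therefore define a nonconstant holomorphic map
$$\Pi:Y\setminus\{h'=0\}\rightarrow\mathcal S$$
to one maximal integral curve $\mathcal S$ of this system. The function $\zeta$ is a local coordinate on $\mathcal S$, and we use it to measure discs. Algebraic identities between $\tau$ and $\omega$ hold on $\mathcal S$ by analytic continuation. In particular, $\delta$ is defined on $\mathcal S$, and (\ref{eq.groebner}) holds there for $\Phi,\dots,\Phi^{(\mu-1)}$.

Put $\nu=2+\sum|\tau_i|$. The equations for $\tau$ do not involve $\omega$, and $\omega_i'/\omega_i$ is a polynomial in $\tau$. So each point $o\in\mathcal S$ is the centre of a disc of radius $\nu(o)^{-k}$ on which $\nu$ and the $|\omega_i|$ change at most by a factor of $2$. For $Q=P$ or $\Phi$, the function $Q/[Q](o)$ is bounded by $\nu(o)^k$ on this disc. One of its derivatives at $o$ of order less than $m_Q$ is at least $\nu(o)^{-k}$ in absolute value. In addition, by (\ref{eq.groebner}) and (\ref{eq.siegel}),
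$$|P|\leq\delta[P],\qquad|\Phi^{(j)}|\leq\nu^k\delta[\Phi]\quad(j<\mu).$$
After rescaling, Lemma \ref{lm.rouche} gives the following three facts, in which $\nu$ and $\delta$ are evaluated at $o$.
\begin{enumerate}
\item[(i)] $P$ has fewer than $m$ zeros within distance $\nu^{-k}$ of $o$.
\item[(ii)] If $\delta$ is less than a suitable fixed negative power of $\nu$, then $P$ has a zero within distance $\nu^k\delta^{1/m}$ of $o$.
\item[(iii)] For each $l$ there is $l'$ such that, if $\delta\leq\nu^{-l'}$, then $\Phi$ has at least $\mu$ zeros within distance $\nu^{-l}$ of $o$.
\end{enumerate}
Zeros are counted with multiplicity. In (ii) and (iii) we use the lower bound on $|g_j|$ to exclude $j=0$ and $j<\mu$, respectively.

The zeros of $\Phi$ in (iii) need not coincide with the zero of $P$ in (ii), so we shall move part of their mass. For each zero $e$ of $P$ let $\mathbb D_e$ be the closed disc with centre $e$ and radius $\rho_e=\nu(e)^{-l}$. By (i), for large fixed $l$ these discs form a locally finite family, and no point lies in more than $m$ of them. Call $e$ \emph{marked} if $\Phi$ has at least $\mu$ zeros within distance $\rho_e/4$ of $e$. For a marked $e$, set $U_e=\log|\Phi|$ outside the interior of $\mathbb D_e$, and inside it set
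$$U_e=\mathcal P_e+\frac{\mu}{2}\log\frac{|\zeta-\zeta(e)|}{\rho_e},$$
where $\mathcal P_e$ is the Poisson integral of $\log|\Phi|$ over $\partial\mathbb D_e$.

Let us check that $U_e$ is subharmonic. The difference $\mathcal P_e-\log|\Phi|$ is the sum of the positive Green functions of $\mathbb D_e$ with poles at the zeros of $\Phi$. Consider the annulus $|\zeta-\zeta(e)|\geq3\rho_e/4$. By Harnack's inequality in the position of the pole, a Green function with pole within $\rho_e/4$ of $e$ is there at least half of the Green function with pole $e$. Hence $U_e\geq\log|\Phi|$ on the annulus, and the gluing is subharmonic.

Now define
$$U=\log|\Phi|+\frac1m\sum_{e\ \mathrm{marked}}\bigl(U_e-\log|\Phi|\bigr).$$
Locally this is to be read as an average of $m$ functions, each of which is $\log|\Phi|$ or some $U_e$. So $U$ is subharmonic, and it is locally bounded outside the zeros of $P\Phi$. Each of the averaged functions is at most $\log[\Phi]+k\log\nu$. We claim that
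\begin{equation}\label{eq.U}
U\leq\frac{\mu}{2m^2}\log\min(1,\delta)+\log[\Phi]+k\log\nu.
\end{equation}
Fix a large $l'$. At points where $\delta\geq\nu^{-l'}$ the claim is clear. At any other point $o$, facts (ii) and (iii) give a marked zero $e$ with $o\in\mathbb D_e$ and $|\zeta(o)-\zeta(e)|\leq\nu^k\delta^{1/m}$. The logarithmic term of $U_e$ then gives (\ref{eq.U}).

It remains to return to $Y$. There we have
$$\log\nu\leq k\log(N+|h'|^{-1}),\qquad\log[\Phi]\leq CdH+k\log(N+|h'|^{-1}),$$
where $C$ depends only on the $\alpha_i$. By (\ref{eq.siegel}) we can choose $d$ so that $2m^2Cd/\mu\leq\varepsilon$. Since $\log(N+|h'|^{-1})\leq k\log N-\log|h'|$, the function
$$\varphi=\frac{2m^2}{\mu}\,U\circ\Pi+k'\log|h'|$$
satisfies the required inequality for a suitable $k'>0$. It is locally bounded above, so it extends across $\{h'=0\}$ as a plurisubharmonic function. On a free curve $h'\not\equiv0$ and $\Pi$ is nonconstant, because $\zeta$ is nonconstant. Thus $h'P\Phi$ vanishes at only countably many points of such a curve. This proves the last assertion.
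\end{proof}

\section{Existence of common zeros and images of curves.}
\subsection{Proof of the main theorem}

We use three standard facts of $L^2$ theory, see \cite[Chapter VIII]{Dem}. All integrals are taken over $Y$ with respect to its volume form.
\begin{enumerate}
\item[(a)] Let $\varphi$ be plurisubharmonic on $Y$ and locally bounded near $p$. There is a holomorphic function $\Psi$ with $\Psi(p)\neq0$ and $\int|\Psi|^2e^{-\varphi}N^{-k}<\infty$. This is the H\"ormander--Bombieri theorem, applied to the form $\Psi\,dx\wedge dy$ with the weight $\varphi+4\log|t-t(p)|+\log(1+|t|^2)$.
\item[(b)] Let $\psi$ be smooth and strictly plurisubharmonic on a complete K\"ahler surface, and let $\lambda$ be the smaller eigenvalue of its Levi form. If $\beta$ is a $\db$-closed $(0,1)$-form with $\int(1+\lambda^{-1})|\beta|^2e^{\psi}<\infty$, then $\beta=\db v$ for some function $v$ with $\int|v|^2e^{\psi}<\infty$. This is the $L^2$ existence theorem for the trivial line bundle with the metric $e^{\psi}$. The sign of the weight is correct in dimension two: if the Levi form has eigenvalues $\lambda_1,\lambda_2$, then the curvature operator on $(0,1)$-forms has eigenvalues $\lambda_2,\lambda_1$.
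\item[(c)] A locally square integrable form which is $\db$-closed outside a proper analytic subset is $\db$-closed.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th.main}]
Suppose that all common zeros of $f$ and $g$ lie in $\{h_0=0\}$. Choose points $\beta_1,\beta_2$ in the relative interiors of $\Delta_f,\Delta_g$, and put
$$F_1=e^{-\langle\beta_1,z\rangle}f,\qquad\theta_1=\frac12\log\sum_{\alpha\in\supp f}\bigl|e^{\langle\alpha-\beta_1,z\rangle}\bigr|^2.$$
Define $F_2,\theta_2$ in the same way from $g$ and $\beta_2$. The $\theta_i$ are convex functions of $\RRe z$, so they are plurisubharmonic. We have
$$\|F\|^2=|F_1|^2e^{-2\theta_1}+|F_2|^2e^{-2\theta_2}\leq N^k.$$
By (B) the point $\beta_1+\beta_2$ is interior to $\Delta_f+\Delta_g$. Hence
$$\Theta:=\theta_1+\theta_2\geq cH$$
for some $c>0$.

Apply Proposition \ref{pr.weight} to each gauge of Proposition \ref{pr.lower}. Add the resulting functions to $\log|h|$ and multiply by the exponent in Proposition \ref{pr.lower}. For every $\varepsilon>0$ we obtain a plurisubharmonic function $\varphi$ with
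$$\varphi\leq\log\|F\|+\varepsilon H+k\log N$$
almost everywhere. Take $\varepsilon=c/16$. On the two free curves choose points $p_1,p_2$ near which $\varphi$ is bounded and at which the function $h_1$ of Lemma \ref{lm.decay} is nonzero. Thus $F_1(p_1)=F_2(p_2)=0$.

Apply (a) to $6\varphi$ at $p_1$ and at $p_2$, take a linear combination which vanishes at neither point, and multiply it by a function from Lemma \ref{lm.decay}. For any prescribed $l$ this gives a holomorphic function $\Psi$ such that
\begin{equation}\label{eq.Psi}
\Psi(p_1)\Psi(p_2)\neq0,\qquad\int|\Psi|^2\|F\|^{-6}N^le^{-\Theta/2}<\infty.
\end{equation}
We take $l$ large enough to absorb the powers of $N$ below.

Outside the common zeros of $F_1,F_2$ put
$$b_i=\overline{F}_ie^{-2\theta_i},\qquad\gamma_i=\frac{b_i}{\|F\|^2},\qquad\eta=\gamma_2\db\gamma_1-\gamma_1\db\gamma_2=\frac{b_2\db b_1-b_1\db b_2}{\|F\|^4}.$$
Since $F_1\gamma_1+F_2\gamma_2=1$, we have
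$$\db\gamma_1=F_2\eta,\qquad\db\gamma_2=-F_1\eta,\qquad\db\eta=0.$$
Moreover, $|b_i|\leq\|F\|e^{-\theta_i}$ and $|\db b_i|\leq N^ke^{-\theta_i}$. Therefore
$$|\gamma_i|\leq\|F\|^{-1}e^{-\theta_i},\qquad|\eta|\leq N^k\|F\|^{-3}e^{-\Theta}.$$
By (\ref{eq.Psi}) and (c), the form $\Psi\eta$ is $\db$-closed on $Y$. Apply (b) with $\psi=\frac32\Theta+\log(1+|t|^2)$, whose Levi form is at least $N^{-k}$. We obtain a function $v$ with
$$\db v=\Psi\eta,\qquad\int|v|^2e^{3\Theta/2}<\infty.$$

Consider the functions
$$G_1=\Psi\gamma_1-F_2v,\qquad G_2=\Psi\gamma_2+F_1v.$$
They are holomorphic on $Y$ by (c), and
\begin{equation}\label{eq.bezout}
\Psi=F_1G_1+F_2G_2.
\end{equation}
The estimates above, together with $|F_i|\leq N^ke^{\theta_i}$, give
$$\int|G_i|^2e^{2\theta_i-\Theta/2}N^{-k}<\infty,\qquad i=1,2.$$
Neither of these estimates need force $G_i$ to vanish, since we have not compared $\theta_1$ with $\theta_2$. But by the Cauchy--Schwarz inequality their product satisfies
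$$\int|G_1G_2|\,e^{\Theta/2}N^{-k}<\infty.$$
By Lemma \ref{lm.decay}, for any $m$ there is a holomorphic $S\not\equiv0$ with $\int|SG_1G_2|N^m<\infty$. For large $m$, the mean value inequality on balls of radius $N^{-k}$ shows that $SG_1G_2$ tends to zero at infinity in $Y$. By the maximum principle it vanishes identically.

Since $Y$ is connected, $G_1\equiv0$ or $G_2\equiv0$. By (\ref{eq.bezout}), $\Psi$ then vanishes at $p_2$ or at $p_1$. This contradicts (\ref{eq.Psi}).
\end{proof}

\subsection{Images of curves}

From now on $Y=\C^2$ is a tower, as in Example \ref{ex.tower}, and (A) holds. We call $g\in R[w^{\pm1}]$ \emph{nonspecial} if $g\notin R$ and $dg\wedge d\zeta\not\equiv0$ for every nonzero $\zeta\in\Lambda$. This is easy to check. The derivation $D$ annihilates $g$ only if it annihilates every term of $g$, so it suffices that two terms of $g$ are functionally independent.

\begin{lemma}\label{lm.free}
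If $g$ is nonspecial, then $\{g=c\}$ contains a free curve for all but countably many $c\in\C$.
\end{lemma}
\begin{proof}
By Picard's theorem, $\{g=c\}$ is empty for at most one $c$. Let $\Gamma$ be one of its irreducible components. If a nonzero $\zeta\in\Lambda$ is constant on $\Gamma$, then $\Gamma$ is a component of $\{dg\wedge d\zeta=0\}$. There are only countably many such curves, and we discard the corresponding values of $c$.

For the other values, Theorem \ref{th.ax} shows that the prime ideal of elements of $R[w^{\pm1}]$ vanishing on $\Gamma$ has height one. This ring is factorial, so the ideal is generated by an irreducible factor of $g-c$. If the ideal contains a nonzero element of $R$, then this factor can be taken in $R$, and it divides all coefficients of $g-c$. A nonzero coefficient $g_\alpha$ with $\alpha\neq0$ has finitely many irreducible factors up to units. Each of them divides the constant coefficient of $g-c$ for at most one $c$. So only finitely many more values have to be discarded.
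\end{proof}

\begin{cor}\label{cor.curve}
Suppose that $\{f=0\}$ contains a free curve, that $g$ is nonspecial, and that the pair $f,\ g-c$ satisfies {\rm (B)} and {\rm (C)} for all but countably many $c$. Then the definable set
$$\{c\in\C:\ \exists x,y\ \ f(x,y)=0,\ g(x,y)=c\}$$
has countable complement.
\end{cor}
\begin{proof}
Combine Lemma \ref{lm.free} with Theorem \ref{th.main}.
\end{proof}

\begin{cor}\label{cor.map}
Let $f,g$ be nonspecial and involve disjoint sets of the variables $w_j$. Suppose that $\supp f\cup\supp g$ spans $\R^r$. Then there is a countable set $\Sigma\subset\C$ such that the map $(f,g):\C^2\rightarrow\C^2$ takes every value in $(\C\setminus\Sigma)^2$ infinitely often. In particular, its image is dense.
\end{cor}
\begin{proof}
With at most one exception for each of $b$ and $c$, the supports of $f-b$ and $g-c$ are $\supp f\cup\{0\}$ and $\supp g\cup\{0\}$. This gives (B). Condition (C) holds because the variables are disjoint. Now apply Lemma \ref{lm.free} and Theorem \ref{th.main}.
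\end{proof}

\begin{ex}
For the system (\ref{eq.example}) take
$$a=(x,\ y,\ xy),\qquad z=(e^x,\ e^y,\ e^{xy},\ e^{2x}/2\pi i,\ ie^y,\ e^{-xy}).$$
These nine functions are linearly independent over $\Q$ modulo constants, and they generate $K$. The left hand sides are $(w_1-1)w_2+w_3$ and $(w_4-1)w_5+w_6$. Their exponents span $\R^6$, and the pairs $w_2,w_3$ and $w_5,w_6$ are functionally independent. So Corollary \ref{cor.map} applies.
\end{ex}

\begin{remark}\label{rm.limits}
Three restrictions separate these results from the general conjectures. Condition (A) can fail when several inner exponentials enter the exponents only through one combination, and then the proof of Lemma \ref{lm.decay} breaks down. Without (C), the quantity $\|F\|$ can be exponentially small for purely algebraic reasons, which the gauges do not detect. Finally, for three or more equations the sets where the lower bound degenerates need not be controlled by functions of one variable, and the Koszul complex has intermediate terms to which our vanishing argument does not apply. We do not know how to remove these restrictions.
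\end{remark}

\end{document}
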